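# Spin of Heavy Colored Particles in Monojet Events: An Azimuthal Sign Test and Its Theoretical Uncertainties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A colored particle $\mathcal Q$ that is nearly degenerate with a dark matter candidate is seen at hadron colliders through the jet recoiling against it. The shape of the jet spectrum barely depends on the spin $J$ of $\mathcal Q$. We study instead the $\cos2\Delta\phi$ moment of two forward jets that accompany the monojet. We work at leading order in QCD and leading power in the forward-jet angles, with exact hard-jet kinematics. We obtain the moment for every color representation and show that spin enters only through a factor $(-1)^{2J}(2J+1)$. For triplets and octets of mass $m$, we prove that the moment is strictly positive for bosons and strictly negative for fermions whenever the hard jet has $p_T\le m/2$. This sign is unaffected by the number of species, the choice of parton densities, or scale variation. At the same accuracy, the $W/Z+$jets background does not contribute.

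**Keywords:** BSM physics · LHC · Jets · QCD · Spin

## 1 Introduction

Dark matter (DM) candidates often come with colored partners. If such a partner $\mathcal Q$ is only slightly heavier than the DM particle, its visible decay products are soft, and $pp\to\mathcal Q\bar{\mathcal Q}+j$ appears as a monojet with missing transverse momentum. After a discovery, one would want to know whether $\mathcal Q$ is a top squark, a fermionic top partner, a gluino, or something else.

Chakraborty, Kuttimalai, Lim, Nojiri and Ruiz [1] examined this question at next-to-leading order (NLO) with parton showers. They found that different hypotheses give the same rate once the mass or the number of copies is adjusted. Stops and top partners of equal mass also give nearly the same spectral shape. Scale uncertainties of about 20% were comparable to the remaining differences, and the authors looked to next-to-next-to-leading order (NNLO) for a remedy.

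NNLO predictions now exist for $t\bar t+j$, with uncertainties of roughly 10% [2]. However, higher precision is of limited help for a shape that has almost no spin dependence.

Azimuthal correlations offer another route. Buckley and Ramsey-Musolf [3] proposed reading the spin from the sign of the $\cos2\Delta\phi$ correlation of two forward jets. They derived the sign difference for abelian bosons and confirmed it by simulation in QCD. Analytic QCD results for heavy quarks were given in Ref. [4], and for forward energy flow in Ref. [5]. Compressed gluinos were simulated in Ref. [6].

In the analytic treatments, the hard process is $2\to2$, so the pair has no large recoil and would fail a monojet selection. With a hard recoil, the relevant interference is no longer a square, and its sign is not evident. To our knowledge, it has not been calculated analytically or bounded before.

In this report, we calculate it for arbitrary recoil and color representation, and we prove its sign over a range of the measured jet $p_T$. The proof is uniform in the pair's invariant mass and rapidity, which cannot be observed. This uniformity is what makes the sign independent of the parton distribution functions (PDFs).

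Section 2 describes the setup. Section 3 gives the moment and the resulting spin test. Section 4 proves the bounds on which the test rests and discusses the remaining uncertainties. An outlook and a summary follow in Secs. 5 and 6.

## 2 Theoretical Setup

### 2.1 Heavy Colored Particles

We take $\mathcal Q$ to have mass $m$, spin $J=0,\frac12$ or $1$, and an irreducible color representation with index $T_R$ and Casimir $C_R$. Its gluon couplings are minimal. For $J=1$, they are those of a gauge boson of a spontaneously broken group. All decay products are treated as invisible.

We define $\lambda=\frac23C_R-1$. Triplets have $\lambda=-\frac19$, octets have $\lambda=1$, and all other nontrivial representations have $\lambda>1$. The number of copies is $N_{\mathcal Q}$, with a self-conjugate field counted as $\frac12$.

### 2.2 The Azimuthal Moment

Besides the hard jet, we require two softer jets, or tags, one close to each beam. Their azimuths are $\phi_a$ and $\phi_b$, and their acceptance is uniform in azimuth. The observable is

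$$\Sigma=\int d\sigma\;2\cos2(\phi_a-\phi_b).\tag{1}$$

Throughout, we work at lowest order in $\alpha_s$ and at leading power in the collinear limit of the tags.

In this limit, the gluon left behind by tag $a$ has a density matrix with traceless part $h_a(n^in^j-\frac12\delta^{ij})$. Here $n$ is the transverse direction of the tag, and [5, 7]

$$h_a(x)=\int\frac{dk_T^2}{k_T^2}\frac{\alpha_s}{2\pi}\int_x^1\frac{dz}{z}\,\frac{2(1-z)}{z}\Big[C_F\sum_{q,\bar q}f_q\big(\tfrac xz\big)+C_Af_g\big(\tfrac xz\big)\Big]\Theta_a\ \ge0,\tag{2}$$

where $\Theta_a$ imposes the tag cuts. A quark left behind carries no transverse polarization, so only $gg\to\mathcal Q\bar{\mathcal Q}g$ contributes to $\Sigma$.

Single helicity flips and the $(+-)\leftrightarrow(-+)$ interference produce harmonics orthogonal to the weight in Eq. (1). Therefore

$$\Sigma=\int dx_a\,dx_b\,h_a(x_a)h_b(x_b)\int d\hat\sigma_2,\qquad d\hat\sigma_2=\frac{1}{2s}\frac1{128}\sum\mathrm{Re}\big(\mathcal M_{++}\mathcal M_{--}^*\big)\,d\mathrm{PS}_3 .\tag{3}$$

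The subscripts are the incoming helicities, and the sum runs over colors and final spins. Phases are fixed by $\mathcal M_{++}=\mathcal M_{--}$ for the $2\to2$ production of scalars.

### 2.3 Kinematics

For $g(k_1)g(k_2)\to\mathcal Q(p)\bar{\mathcal Q}(\bar p)g(k_3)$, let $s=2k_1\cdot k_2$ and $M^2=(p+\bar p)^2$. For $i=1,2$, let

$$\alpha_i=2k_i\cdot k_3/s,\qquad \epsilon=\alpha_1+\alpha_2,\qquad r_i=\alpha_i/\epsilon .$$

A bar on a fraction denotes its complement, e.g. $\bar\epsilon=1-\epsilon$. Then

$$p_T^2=s\alpha_1\alpha_2,\qquad M^2=s\bar\epsilon,\qquad M_T^2\equiv M^2+p_T^2=s\bar\alpha_1\bar\alpha_2 .\tag{4}$$

We also use $\gamma=M/2m$, $\beta^2=1-\gamma^{-2}$, $d_i=2p\cdot k_i$, $\bar d_i=2\bar p\cdot k_i$ and $\omega_i=d_i+\bar d_i$. Thus $\omega_{1,2}=s\bar\alpha_{1,2}$ and $\omega_3=s\epsilon$.

Write $a=\alpha_2$. Choose light-cone coordinates in which $p+\bar p$ is the matrix $\mathrm{diag}(1,M^2)$ and $k_2$ has only a minus component. Then

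$$p=\begin{pmatrix}\xi&\kappa\\ \kappa^*&\bar\xi M^2\end{pmatrix},\quad |1\rangle=\frac{1}{\sqrt{\bar a}}\binom{1}{p_T},\quad |2\rangle=\sqrt{\omega_2}\binom01,\quad |3\rangle=\sqrt{\frac a{\bar a}}\binom{1}{p_T/a}.\tag{5}$$

For real $v$, let $D_v=|\kappa-v|^2+m^2$, so that $D_0=\xi\bar\xi M^2$. We further define

$$e=\xi p_T,\quad b=\frac{\bar\xi p_T}{a},\quad\chi=\frac b{b+e},\quad\psi=\frac{\kappa-e}{D_e},$$

$$\Omega=D_0+eb=\xi\bar\xi\omega_2=\chi D_e+\bar\chi D_{-b}.\tag{6}$$

In these variables,

$$d_2=\xi\omega_2,\quad d_1=\frac{D_e}{\bar a\xi},\quad\bar d_1=\frac{D_{-ab}}{\bar a\bar\xi},\quad d_3=\frac{aD_{e/a}}{\bar a\xi},\quad\bar d_3=\frac{aD_{-b}}{\bar a\bar\xi}.\tag{7}$$

The symbol $\langle\cdot\rangle$ denotes the average over the direction of $p$ in the pair rest frame. The average over the phase of $\kappa$ alone is $\langle\cdot\rangle_\phi$.

### 2.4 Amplitude Inputs

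For scalars, $\mathcal M=(\sqrt2g_s)^3\sum_\sigma T^{\sigma_1}T^{\sigma_2}T^{\sigma_3}A_\sigma$. Take all momenta incoming, with scalar momenta $l_1$ and $l_2$. Set $L=4(l_1\cdot k_i)(l_2\cdot k_n)$ and $N=[n|(k_i+k_j)l_1|i]$. The ordered amplitudes are [8]

$$\begin{aligned}A(i^+j^+n^+)&=\frac{m^2N}{L\langle ij\rangle\langle jn\rangle},\\ A(i^+j^+n^-)&=-\frac{\langle n|l_2(k_i+k_j)l_1|i]^2}{L\langle ij\rangle\langle jn\rangle N}+\frac{m^2[ij]^3}{M^2[jn]N},\\ A(i^+j^-n^+)&=-\frac{\langle j|l_1|i]^2\langle j|l_2|n]^2}{L\langle ij\rangle\langle jn\rangle N}+\frac{m^2[in]^4}{M^2[ij][jn]N}.\end{aligned}\tag{8}$$

The last term of the middle line appears with the opposite sign in Eq. (3.18) of the arXiv version of Ref. [8]. The sign used here is the one that cancels the spurious pole at $N=0$, as Eq. (18) will show.

For all helicities, reflection and the Bern–Carrasco–Johansson relation [9] give

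$$A_{nji}(p,\bar p)=-A_{ijn}(\bar p,p),\qquad(s-d_2)A_{123}=d_2A_{213}-\bar d_2A_{132}.\tag{9}$$

The color trace of two orderings is $18T_R$ times $(1+\lambda)^2$, $\lambda(1+\lambda)$, $\lambda^2$ or $\lambda(\lambda-1)$. These values apply when the orderings disagree on zero, one, two or three gluon pairs, respectively. Equivalently,

$$\sum_{\rm colors}\mathcal M\mathcal M'^*=144g_s^6T_R\Big[\sum_\sigma A_\sigma A_\sigma'^*+\lambda\sum_XA_XA_X'^*+\lambda(\lambda-1)A_{X_0}A_{X_0}'^*\Big].\tag{10}$$

Here $X_0$ is the sum of all six orderings. The index $X$ runs over

$$X_1=123+213+231,\qquad X_2=213+123+132,\qquad X_3=312+132+123$$

and their three reflections.

## 3 The Azimuthal Moment of the Monojet Process

### 3.1 Dependence on Spin

At every phase-space point, and for every color representation,

$$\sum_{\rm spins}\mathcal M_{++}\mathcal M_{--}^*\Big|_{J}=(-1)^{2J}(2J+1)\sum_{\rm spins}\mathcal M_{++}\mathcal M_{--}^*\Big|_{J=0}.\tag{11}$$

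To see this, read the conjugate amplitude as the inverse process and count all gluons as incoming. The four legs belonging to gluons 1 and 2 have positive helicity. The two legs of gluon 3 have opposite helicities. Exactly one of the six legs therefore has negative helicity.

Such configurations are constrained by supersymmetric Ward identities [10]. We give a direct argument using the second-order formalism [11].

The classical field built from positive-helicity gluons is self-dual [12]. Every insertion of the anti-self-dual field strength $F^-$ thus requires the negative-helicity leg, so there is at most one insertion.

For $J=\frac12$, eliminating one Weyl component turns the Dirac equation into the scalar wave equation plus a traceless $2\times2$ spin term linear in $F^-$. Let $\mathcal T$ and $\mathcal T'$ be its transition matrices for the process and the inverse process. The amplitudes are $u_L^\dagger\mathcal Tv_R/m$ and $v_L^\dagger\mathcal T'u_R/m$. Since $\sum u_Ru_L^\dagger=m$ and $\sum v_Rv_L^\dagger=-m$,

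$$\sum_{\rm spins}\mathcal M_{++}\mathcal M_{--}^*=-\mathrm{tr}(\mathcal T\mathcal T').\tag{12}$$

A single spin insertion has zero trace, which leaves $-2$ times the scalar result.

Eliminating the other Weyl component must give the same answer. Hence the two-component trace with any number of $F^+$ insertions is also twice the scalar result.

For $J=1$, use background Feynman gauge. The physical polarization sum is a trace over a four-vector field, minus two ghosts, plus one Goldstone scalar. The vector's two spinor indices couple to $F^+$ and $F^-$, respectively, and each trace gives a factor of 2 by the preceding argument. The total is $4-2+1=3$, which proves Eq. (11).

### 3.2 Dependence on Mass and Color

It remains to treat scalars. Define

$$f(v)=\frac{m(D_0-v\kappa^*)}{D_0D_v},\quad w(v)=\frac{m^2v}{D_0D_v},\quad\zeta=\frac{aD_0(\kappa^*+b)-e(D_0+b\kappa)}{m\Omega},\tag{13}$$

and $G=w+\zeta f$. Using $|\kappa|^2=D_0-m^2$, one finds $|f(v)|^2+w(v)^2=m^2/(D_0D_v)$ and

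$$\Omega\,G(e)=(\kappa^*+b)(a-\bar ae\psi),\qquad\Omega\,G(-b)=a\kappa^*-e-\frac{\bar a\,b\,m^2}{D_{-b}}.\tag{14}$$

We associate with the orderings the combinations

$$f_{132}=\xi f(e),\qquad f_{213}=\bar\xi f(-b),\qquad f_{123}=\bar a\xi\chi\,[f(-b)-f(e)].\tag{15}$$

Reversed orderings follow from $\xi\leftrightarrow\bar\xi$ and $f(v)\to-f(-v)$. For example, $f_{312}=-\xi f(e/a)$. The same real combinations define $w_\sigma$ and $G_\sigma$, with $\zeta$ unchanged.

Let $A^\pm$ have positive helicity for gluons 1 and 2, and helicity $\pm$ for gluon 3. In the phase convention of Eq. (3), multiplying the amplitudes in Eq. (8) gives

$$\begin{aligned}\frac{A^+_{132}A^-_{132}}{m^2}&=\frac{m^2s}{M^2p_T^2d_1\bar d_2}-\Big(\frac{sR_1R_2}{d_1\bar d_2}\Big)^2,\\ \frac{A^+_{213}A^-_{213}}{m^2}&=\frac{m^2}{M^2\alpha_1d_2\bar d_3}-\Big(\frac{1-R_2}{d_2}+\frac{m^2}{d_2\bar d_3}\Big)^2.\end{aligned}\tag{16}$$

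The second line uses $k_1+k_2=p+\bar p+k_3$ inside the spinor string. From Eq. (5),

$$R_1\equiv\frac{\langle3|p|1]}{\langle3|k_2|1]}=\frac{D_e(a-\bar ae\psi)}{a\,d_2},\qquad R_2\equiv\frac{\langle3|\bar p|2]}{\langle3|k_1|2]}=\frac{a(\kappa^*+b)}{p_T}.\tag{17}$$

By Eqs. (7) and (14), both lines of Eq. (16) equal $(|f_\sigma|^2+w_\sigma^2-G_\sigma^2)/p_T^2$.

Next insert Eq. (5) into the all-plus amplitude, with a factor $i$ for each spinor of the outgoing gluon. This gives $A^+_\sigma$, and dividing Eq. (16) by it gives $A^-_\sigma$:

$$A^+_\sigma=\frac{mM^2}{s\,p_T}f_\sigma,\qquad A^-_\sigma=\frac{m\,s}{M^2p_T}\big(f_\sigma^*-2\zeta w_\sigma-\zeta^2f_\sigma\big).\tag{18}$$

We have dropped a $\sigma$-independent phase that cancels in the product. Equation (9) extends Eq. (18) to all six orderings.

For any sum $X$ of orderings, define

$$\Pi_X=|f_X|^2+w_X^2,\qquad\Phi_X=\Pi_X-\mathrm{Re}\,G_X^2,\qquad S_X=M_T^2\langle\Phi_X\rangle .\tag{19}$$

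Then $\mathrm{Re}\,A_X^+A_X^-=m^2\Phi_X/p_T^2$. We abbreviate the subscript $X_i$ to $i$.

By parity, the two helicities of gluon 3 contribute equally to Eq. (3). With $t=-s\alpha_1$ and $d\mathrm{PS}_3=\beta\,dt\,dM^2\langle\cdot\rangle/(128\pi^3s)$, we obtain

$$\frac{d\hat\sigma_2}{dt\,dM^2}=N_{\mathcal Q}(-1)^{2J}(2J+1)\,T_R\;\frac{9\alpha_s^3m^2\beta}{8s^2p_T^2M_T^2}\;\mathcal S,\tag{20}$$

$$\mathcal S=S_{132}+S_{213}+S_{123}+\lambda(S_1+S_2+S_3)+\tfrac12\lambda(\lambda-1)S_0.\tag{21}$$

These formulas hold for all $p_T$.

Two limits are instructive. For $p_T\to0$ at fixed $a$,

$$\mathcal S\to2+2\lambda(1+\ell/\gamma^2),\qquad \ell=\beta^{-1}\mathrm{artanh}\,\beta .$$

Equation (20) then equals the $2\to2$ interference times the linear-polarization splitting kernel $2C_A\bar a/a$, which checks the normalization.

At the pair threshold, $\zeta=0$ and $(f_{132},f_{213},f_{123})=(1,r_2\bar\alpha_1,-r_1\bar\alpha_2)M/M_T^2$. Therefore

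$$\mathcal S\big|_{\beta=0}=\frac{M^2}{M_T^2}\Big[1+r_2^2\bar\alpha_1^2+r_1^2\bar\alpha_2^2+4\lambda\big(r_1^2+r_2^2+\epsilon^2r_1^2r_2^2\big)\Big].\tag{22}$$

This is positive for every representation and every $p_T$.

### 3.3 Spin Determination of Heavy Colored Particles

Away from these limits, $\Phi_X$ is a difference of two terms, and no cut on $M$ is available experimentally. Nevertheless, $\mathcal S$ has a lower bound that depends only on $c=p_T/m$. For all $M\ge2m$ and all jet rapidities,

$$\mathcal S\ \ge\ \begin{cases}\dfrac13-\dfrac{431}{324}\,c^2&\text{for triplets},\\[2mm] 1-\Big(\dfrac34+\lambda+2\lambda^2\Big)c^2&\text{for all other representations}.\end{cases}\tag{23}$$

We prove this in Sec. 4. For triplets and octets, the right-hand side is strictly positive when $c\le\frac12$.

Apart from $(-1)^{2J}$, all other factors in Eqs. (3) and (20) are non-negative. Hence, **in any monojet bin with $p_T\le m/2$, the sign of $\Sigma$ for triplets and octets is $(-1)^{2J}$.** The benchmarks of Ref. [1] give the following.

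| Particle | $m$ [GeV] | $N_{\mathcal Q}(-1)^{2J}(2J+1)T_R$ | Sign proved up to $p_T$ [GeV] |
|---|---|---|---|
| Top squark | 400 | $+1/2$ | 200 |
| Fermionic top partner | 600 | $-1$ | 300 |
| Gluino | 900 | $-3$ | 450 |
| Scalar gluon | 600 | $+3/2$ | 300 |

The lowest bin of the ATLAS search [13], 200–250 GeV, qualifies for every $m\ge500$ GeV.

A stop and a top partner of equal mass, whose spectra have almost the same shape, give moments in the exact ratio $1:-2$ at every $p_T$. Within the range above, no change of mass or multiplicity lets one imitate the other.

## 4 Theoretical Uncertainties of the Sign Test

In this section, we bound each term in Eq. (21) and derive Eq. (23). We then discuss which uncertainties the bound removes. We write $\rho=p_T/M_T$.

### 4.1 Angular Averages

A Feynman parameter gives

$$\Big\langle\frac{m^2}{d_id_n}\Big\rangle=\frac{M^2j_{in}}{\omega_i\omega_n},\qquad j_{in}=\int_0^1\frac{dz}{1+4(\gamma^2-1)\sigma_{in}z\bar z},\qquad\sigma_{in}=\frac{2k_i\cdot k_nM^2}{\omega_i\omega_n}.\tag{24}$$

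Replacing one $d$ by $\bar d$ replaces $\sigma_{in}$ by $\sigma_{i\bar n}=1-\sigma_{in}$. Replacing both changes nothing. In all cases,

$$1-\tfrac23(\gamma^2-1)\sigma\le j\le1 .$$

We will need $\sigma_{1\bar2}=\rho^2$, $\sigma_{1\bar3}=r_2/\bar\alpha_1$ and $\sigma_{23}=r_2\bar\epsilon/\bar\alpha_2$.

For $v>0$, the Fourier series in the phase of $\kappa$ is $1/D_v=\Delta^{-1}\sum_nq^{|n|}e^{in\phi}$, with

$$\Delta^2=(D_0-v^2)^2+4m^2v^2,\qquad q=\frac{2v|\kappa|}{D_0+v^2+\Delta}\le\min\Big(\frac{|\kappa|}v,\frac v{|\kappa|}\Big).$$

At $v=e$, this gives $\langle\kappa^{*n}\psi\rangle_\phi=|\kappa|^nq^{n-1}(|\kappa|-eq)/\Delta$ for $n\ge1$. Consequently,

$$0\le\Big\langle\frac{v\kappa^*}{D_v}\Big\rangle_\phi\le\Big\langle\frac{\min(|\kappa|^2,v^2)}{D_v}\Big\rangle_\phi,\qquad\langle\kappa^*\psi\rangle_\phi\ge0,\qquad0\le\langle\kappa^{*2}\psi\rangle_\phi\le\Big\langle\frac{e|\kappa|^2}{D_e}\Big\rangle_\phi.\tag{25}$$

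By $\kappa\to-\kappa$, the first relation also holds for $v<0$.

### 4.2 The Terms $S_3$ and $S_0$

The Cauchy–Schwarz inequality gives $|w+\zeta f|^2\le(1+|\zeta|^2)\Pi$. Also, $-\mathrm{Re}\,G^2\le(\mathrm{Im}\,G)^2\le|\zeta|^2\Pi$. For any complex $\zeta$, therefore,

$$-|\zeta|^2\Pi_X\le\Phi_X\le(1+|\zeta|^2)\Pi_X.\tag{26}$$

To evaluate $\Pi_X$, put $k=\mathrm{Re}\,\kappa+i\sqrt{(\mathrm{Im}\,\kappa)^2+m^2}$, so that $|k-v|^2=D_v$. If $f_X=\sum_vn_vf(v)$ with real $n_v$, then

$$\Pi_X=\frac{m^2}{D_0}\Big|\sum_v\frac{n_v}{k-v}\Big|^2 .$$

For $X_2$, $X_3$ and $X_0$, the sums are, respectively,

$$\frac{k}{(k-e)(k+b)},\qquad\frac{-\bar a\xi p_Tk/a}{(k-e)(k+b)(k-e/a)},\qquad\frac{-\bar ap_Tk^2/a}{(k-e)(k+b)(k-e/a)(k+ab)}.$$

It follows that

$$\Pi_2=\frac{m^2}{D_eD_{-b}}=\frac{m^2s^2\alpha_2}{d_1\bar d_3d_2\bar d_2},\qquad\Pi_3=\frac{m^2p_T^2s}{d_1\bar d_2d_3\bar d_3},\qquad\Pi_0=\frac{m^2p_T^2M^2s^2}{\prod_id_i\bar d_i}.\tag{27}$$

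Equations (7) and (13) imply $m^2(|\zeta|^2+\epsilon^2)=M^2d_3\bar d_3/s^2$. Hence

$$|\zeta|^2\Pi_3\le\frac{p_T^2\bar\epsilon}{d_1\bar d_2},\qquad|\zeta|^2\Pi_0\le\frac{p_T^2M^4}{\omega_1\omega_2}\Big(\frac1{d_1}+\frac1{\bar d_1}\Big)\Big(\frac1{d_2}+\frac1{\bar d_2}\Big).$$

Let $P_i=M_T^2\langle\Pi_i\rangle$. Using Eqs. (24) and (26) with $\omega_1\omega_2=sM_T^2$, we find

$$-c^2\le S_3\le P_3+c^2,\qquad S_0\ge-4c^2.\tag{28}$$

### 4.3 The Terms $S_{213}$, $S_{123}$, $S_2$ and $S_1$

These terms are collinearly enhanced, and Eq. (26) alone is too weak for them. At fixed $e$, $b$ and $\kappa$, however, $\zeta$ is affine in $a$. Thus $G=\bar aG^{(0)}+aG^{(1)}$ and

$$\Phi=\mathrm{Re}\Big\{\bar a^2\big[\Pi-G^{(0)2}\big]+2a\bar a\big[\Pi-G^{(0)}G^{(1)}\big]+a^2\big[\Pi-G^{(1)2}\big]\Big\}.\tag{29}$$

The three weights are non-negative and sum to one. Equation (26) applies to the first bracket, with

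$$|\zeta^{(0)}|^2=\frac{e^2|D_0+b\kappa|^2}{m^2\Omega^2}\le\frac{e^2D_0D_{-b}}{m^2\Omega^2}.$$

First take $f=f(-b)$, for which $\Pi=m^2/(D_0D_{-b})$. The first bracket is at least $-e^2/\Omega^2$. Equation (14) gives $\langle G^{(1)2}\rangle_\phi=e^2/\Omega^2$. By Eq. (25) and $eb+|\kappa|^2\le\Omega$,

$$\langle G^{(0)}G^{(1)}\rangle_\phi=\frac{e^2}{\Omega^2}+\frac{m^2}{\Omega^2}\Big\langle\frac{eb-b\kappa^*}{D_{-b}}\Big\rangle_\phi\le\frac{e^2}{\Omega^2}+\langle\Pi\rangle_\phi .$$

All three averaged brackets are therefore at least $-e^2/\Omega^2$. Multiplying by $\bar\xi^2M_T^2$ and using $\omega_2\ge M_T^2$, we obtain

$$S_{213}\ge-\rho^2,\qquad S_{123}\ge-\rho^2.\tag{30}$$

The second bound follows from the first by the Bose symmetry $1\leftrightarrow2$.

Next take $f_{X_2}=\chi f(-b)+\bar\chi f(e)$. Equations (6) and (14) give

$$G^{(1)}=\frac{\kappa^*}\Omega,\qquad G^{(0)}=-\frac{e\kappa^*\psi}\Omega-\frac{bm^2}{D_eD_{-b}}.$$

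Let $E=e^2D_0/(\Omega^2D_e)$. The first bracket of Eq. (29) lies between $-E$ and $\Pi+E$, and the third averages to $\langle\Pi\rangle_\phi$. For the second, we use $b\bar\chi=e\chi$ to write

$$-G^{(0)}G^{(1)}=\frac1{\Omega^2}\Big[e\kappa^{*2}\psi+\chi m^2\frac{e\kappa^*}{D_e}+\chi m^2\frac{b\kappa^*}{D_{-b}}\Big].$$

By Eq. (25), the first two terms together average to a value between $0$ and $\langle E\rangle_\phi$. The last term averages to a value between $-\langle\Pi\rangle_\phi$ and $0$, because $|\kappa|^2\le\Omega$ and $\chi D_e\le\Omega$. Therefore

$$-\langle E\rangle\le\langle\Phi_2\rangle\le\langle\Pi_2\rangle+\langle E\rangle .$$

Since $M_T^2\langle E\rangle=c^2(\bar\epsilon/\bar a)^2j_{1\bar2}\le c^2$, Bose symmetry gives

$$-c^2\le S_i\le P_i+c^2\qquad(i=1,2).\tag{31}$$

### 4.4 The Term $S_{132}$

This term supplies the positive margin. Equation (24) gives $M_T^2\langle\Pi_{132}\rangle=j_{1\bar2}$. From Eq. (17),

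$$G_{132}=p_T(C_1+H_1)(C_2+H_2),\qquad C_i=\frac{p_T}{\alpha_i\omega_i},$$

$$H_2=\frac{\kappa^*}{\bar d_2},\qquad H_1=\frac a{p_T}-C_1-\bar a\xi\psi .$$

The two factors are $p_TR_1/(\alpha_1d_1)$ and $p_TR_2/(\alpha_2\bar d_2)$. They are exchanged by $1\leftrightarrow2$ combined with $p\leftrightarrow\bar p$.

Azimuthal averaging gives $\langle H_2\rangle=\langle H_2^2\rangle=0$, and the same holds for $H_1$ by this symmetry. By Eq. (25), $\langle H_1H_2\rangle$ and $\langle H_1H_2^2\rangle$ are non-positive. By symmetry, so is $\langle H_1^2H_2\rangle$. Since $C_1C_2=1/M_T^2$,

$$\langle G_{132}^2\rangle\le p_T^2\Big[M_T^{-4}+\sqrt{\langle|H_1|^4\rangle\langle|H_2|^4\rangle}\Big].$$

In terms of the polar angle about gluon $i$, $|H_i|=(M/\omega_i)\,\beta\sin\theta/(1-\beta\cos\theta)$. Direct integration and $\ell\ge1$ give

$$\frac{\omega_i^4}{M^4}\langle|H_i|^4\rangle=\frac43\gamma^2+\frac83-4\ell\le\frac43(\gamma^2-1).$$

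Hence $S_{132}\ge j_{1\bar2}-\rho^2[1+\frac43(\gamma^2-1)]$. Combining this with Eq. (30), the lower bound on $j$, and $\rho^2\le c^2/(4\gamma^2)$, we find

$$S_{132}+S_{213}+S_{123}\ge1-\rho^2(2\gamma^2+1)\ge1-\tfrac34c^2.\tag{32}$$

### 4.5 The Color Sum

For $\lambda\ge1$, all coefficients in Eq. (21) are non-negative. Equations (28), (31) and (32) then give

$$\mathcal S\ge1-\tfrac34c^2-3\lambda c^2-2\lambda(\lambda-1)c^2,$$

which is the second line of Eq. (23).

For triplets, $\lambda$ is negative, so we also need

$$P_1+P_2+P_3\le6.\tag{33}$$

Momentum conservation gives $d_1+d_2+\bar d_3=s$, $d_1+\bar d_3-\bar d_2=s\alpha_2$ and $\bar d_2+d_3-d_1=s\alpha_1$. These turn Eq. (27) into

$$\frac{\Pi_2}{m^2}=\frac1{\bar\alpha_2}\Big[\frac1{d_1\bar d_2}+\frac1{\bar d_2\bar d_3}+\frac{\alpha_2}{d_1d_2}+\frac{\alpha_2}{d_2\bar d_3}\Big]-\frac1{d_1\bar d_3},$$

$$\frac{\Pi_3}{m^2}=\frac1{d_1\bar d_2}+r_1\Big[\frac1{\bar d_2\bar d_3}-\frac1{d_1\bar d_3}\Big]+r_2\Big[\frac1{d_1d_3}-\frac1{\bar d_2d_3}\Big].$$

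Put $\theta_i=\bar\epsilon/\bar\alpha_i$, so that $\bar\epsilon\le\theta_i\le1$, and apply Eq. (24). The terms that do not involve gluon 3 contribute at most

$$\theta_1(1+\alpha_1)+\theta_2(1+\alpha_2)+\bar\epsilon\le1+\theta_1+\theta_2 .$$

The remaining terms are $U(j_{23}-j_{1\bar3})+Wj_{1\bar3}$ and their image under $1\leftrightarrow2$. Here $\tau=\sigma_{23}/\sigma_{1\bar3}=\theta_2\bar\alpha_1$ and

$$U=\frac{\tau(1+r_1\bar\alpha_2)}\epsilon,\qquad W=\bar\epsilon r_2+\theta_1\bar\alpha_2r_1+(r_2-r_1)(\theta_2+\bar\epsilon r_1).$$

For $y\ge0$, one has $y/[(1+y)(1+\tau y)]\le1/(4\tau)$. Thus $j_{23}-j_{1\bar3}\le(1-\tau)/(4\tau)$. With $(1-\tau)/\epsilon=1-\theta_2+2r_1\theta_2$, this gives

$$U(j_{23}-j_{1\bar3})\le\tfrac12(1-\theta_2)+\tfrac12r_1(1+r_1).$$

Without loss of generality, take $\delta=r_2-r_1\ge0$. Then $W\le\theta_1r_2+r_1+\delta(1+r_1)$, and its image is at most $1-\delta\theta_1$. Both bounds are non-negative, and their sum is at most $2+\delta r_1$. Altogether,

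$$P_1+P_2+P_3\le(1+\theta_1+\theta_2)+\tfrac12(2-\theta_1-\theta_2)+(1-r_1r_2)+(2+\delta r_1)\le6 .$$

This proves Eq. (33). At $\lambda=-\frac19$, we conclude that

$$\mathcal S\ge1-\frac34c^2-\frac{6+3c^2}9-\frac{20}{81}c^2=\frac13-\frac{431}{324}c^2,$$

which completes the proof of Eq. (23).

### 4.6 Scales, Parton Densities, and Backgrounds

Because Eq. (23) holds at each $(s,t,M)$, the sign of $\Sigma$ is the same for all non-negative PDFs and all collider energies. It is also the same for all renormalization and factorization scales that do not depend on the orientation of the pair. Examples are arbitrary multiples of $m$, $M$ or $M_T$. Model-dependent quark-initiated diagrams, such as squark exchange in gluino production, do not enter.

The lowest-order $W/Z+j$ processes have at most one incoming gluon, so they do not contribute to $\Sigma$. The first gluon-fusion contribution is $gg\to Vq\bar q$, at relative order $\alpha_s$.

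These statements do not control higher orders or power corrections. In particular, invariance under scale variation is not a proof that the sign survives at NLO. Moreover, the background is much larger than the signal, so its suppressed contributions can matter. They would have to be constrained with control samples, as would the contribution from $t\bar t$ events.

## 5 Outlook

The restriction $p_T\le m/2$ comes from our inequalities, and we do not claim that it is optimal. Equation (22) is positive at every $p_T$, and Eq. (20) can be evaluated in any bin.

The sign separates bosons from fermions, but it does not separate a gluino from a top partner. The shape of $d\Sigma/dp_T$ may help with that question. By Eq. (20), it depends on $m$ and $\lambda$ and is exactly independent of spin and multiplicity.

Requiring two tags reduces the rate substantially. For a tagged cross section $\sigma_{\rm tag}$, including background, the statistical error on $\Sigma$ at luminosity $\mathcal L$ is about $\sqrt{2\sigma_{\rm tag}/\mathcal L}$. We have not computed event yields, and the measurement may require a collider beyond the High-Luminosity LHC.

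## 6 Summary

We have calculated the double-helicity-flip contribution to $gg\to\mathcal Q\bar{\mathcal Q}g$ for arbitrary recoil and color representation. It determines the $\cos2\Delta\phi$ moment of two forward jets in monojet events, and its entire spin dependence is the factor $(-1)^{2J}(2J+1)$.

For triplets and octets with $p_T\le m/2$, we proved that the remaining factor is strictly positive for every pair mass and jet rapidity. At leading order and leading power, the spin-statistics of $\mathcal Q$ therefore follows from a sign that the scale and PDF uncertainties of the monojet spectrum cannot change.
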